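\documentclass[12pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\newcommand{\upr}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{On the absence of fresh sets in Prikry type iterations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gitik and Kaplan proved that iterations of Prikry type forcing notions of inaccessible length $\kappa$ add no fresh subsets to $\kappa$. We give one short proof for the full, non-stationary and Easton supports. It needs neither GCH nor their additional closure and compatibility assumptions, and it yields the $\kappa$-approximation property.
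\end{abstract}

\section{Introduction}

This note concerns the theorems of Gitik and Kaplan \cite{GK} on fresh sets, which extend their earlier work \cite{RestElm}. Each support has its own proof in \cite{GK}. We treat the three supports together, starting from the definition of the iteration.

The standing assumptions are these:

\begin{enumerate}
\item $\kappa$ is inaccessible.
\item $\langle P_\alpha,\dot Q_\beta\mid \alpha\leq\kappa,\beta<\kappa\rangle$ is an iteration of Prikry type forcing notions with full, non-stationary or Easton support.
\item $|\dot Q_\beta|<\kappa$ for all $\beta<\kappa$, and so $|P_\alpha|<\kappa$ for all $\alpha<\kappa$.
\item $P_\beta$ forces that $\leq^*$-increasing sequences in $\dot Q_\beta$ of length less than $|\beta|$ have $\leq^*$-upper bounds.
\end{enumerate}

Cardinalities and cofinalities are computed in $V$, and $q\geq p$ means that $q$ is stronger than $p$. For a generic $G\subseteq P_\kappa$, the induced generic subset of $P_\alpha$ is denoted by $G_\alpha$.

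\begin{definition}[Hamkins \cite{gap,approx}]
A set $A\subseteq\lambda$ in $V[G]$ is a \emph{fresh subset of $\lambda$} if $A\notin V$ and $A\cap\xi\in V$ for all $\xi<\lambda$. The extension $V\subseteq V[G]$ has the \emph{$\kappa$-approximation property} if a set of ordinals $A\in V[G]$ belongs to $V$ whenever $A\cap x\in V$ for all $x\in V$ with $|x|<\kappa$.
\end{definition}

It is shown in \cite{GK}, under GCH, that $\kappa$ has no fresh subsets in $V[G]$ in the following situations:\footnote{All numbers refer to the arXiv version. Covering properties are quoted in \cite[Section 2]{JKP} from what appears to be a longer version of \cite{GK}. We have not seen it, and we claim no priority for stating the result in terms of approximation.}

\begin{itemize}
\item The support is non-stationary or Easton, and the direct order of the tail $P_\kappa\setminus\mu$ is $\mu^{++}$-closed for stationarily many singular cardinals $\mu$ (Theorems 3.1 and 4.5).
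\item The support is full, and in each $Q_\beta$ any two compatible direct extensions of a condition have a common direct extension (Theorem 5.1).
\item The support is Easton and $\kappa$ is Mahlo (Theorem 4.1).
\end{itemize}

The proofs of the first two items assume that the iteration is non-trivial, in the sense that $G_\alpha\notin V$ for some $\alpha<\kappa$. We derive the $\kappa$-approximation property from this assumption alone. We also show that it can be omitted in the last two items, but not in the first.

As in \cite{GK}, the final contradiction comes from an idea of Hamkins \cite{gap}: a new set added by a small forcing is coded into a small piece of the fresh set. In \cite{GK} this settles the case in which direct extensions keep disagreeing about the fresh set. Most of the work goes into the opposite case, and it involves fusion, elementary submodels and stationary sets in $V[G]$. Here that case does not arise, and none of these tools is needed. We find a condition above which every small piece of the set can be decided by extensions that are direct beyond one fixed coordinate (Claim~\ref{c2}). Such extensions must disagree, and in many ways (Claim~\ref{c3}). This leaves enough room to do the coding without a gap in the iteration (Claim~\ref{c4}).

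Several ingredients are known. The lemmas of Section~\ref{s2} are standard. The last of them combines the Prikry property \cite{hb,BU} with \cite[Lemma 2.5]{GK}, and its proof is a form of the usual argument for Magidor iterations. Claim~\ref{c1} is a familiar reduction of names, used also in \cite{GK}. An $\omega$-step construction related to that of Claim~\ref{c2} occurs for the Easton support in \cite[Theorem 4.5]{GK}. The counting in Claim~\ref{c3} is the classical argument about narrow trees which goes back to Kurepa. For coding along one sequence of mixed names instead of a tree of conditions, compare Mitchell \cite{Mitchell} and Usuba \cite{Usuba}.

Section~\ref{s2} contains the definitions and the three lemmas, with proofs. The theorem is proved in Section~\ref{s3}. Section~\ref{s4} is independent of that proof and examines the non-triviality assumption.

\section{On direct extensions in Prikry type iterations}\label{s2}

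Let us recall the definitions, following \cite[Section 6]{hb} and \cite{BU}, with the restrictions on supports as in \cite{GK}. A forcing $\langle Q,\leq,\leq^*\rangle$ is \emph{of Prikry type} if ${\leq^*}\subseteq{\leq}$ and every condition has, for each statement, a $\leq^*$-extension which decides it.

A condition $p\in P_\alpha$ is a function on a set $\supp(p)\subseteq\alpha$ such that each $p(\beta)$ is a $P_\beta$-name for an element of $\dot Q_\beta$. Names which are forced to be equal are identified. With the full support, $\supp(p)=\alpha$. With the Easton (non-stationary) support, $\supp(p)\cap\gamma$ has to be bounded (non-stationary) in $\gamma$ for every inaccessible $\gamma\leq\alpha$ such that $|P_\beta|<\gamma$ for all $\beta<\gamma$.

We set $q\geq p$ if $\supp(q)\supseteq\supp(p)$, $q\upr\beta\Vdash q(\beta)\geq p(\beta)$ for all $\beta\in\supp(p)$, and the set
$$b(p,q)=\{\beta\in\supp(p)\mid q\upr\beta\nVdash q(\beta)\geq^*p(\beta)\}$$
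is finite. If it is empty, then $q$ is a \emph{direct} extension, $q\geq^*p$. For $\mu<\kappa$ we use two more orders:
\begin{align*}
q\geq_\mu p\quad&\text{iff}\quad q\geq p\ \text{ and }\ b(p,q)\subseteq\mu,\\
q\geq^*_\mu p\quad&\text{iff}\quad q\geq^* p\ \text{ and }\ q\upr\mu=p\upr\mu.
\end{align*}
They are transitive, since $b(p,r)\subseteq b(p,q)\cup b(q,r)$ for $p\leq q\leq r$.

If $s\in P_\mu$ and $s\geq p\upr\mu$, let $s\cat p$ be the result of replacing $p\upr\mu$ by $s$ in $p$. The following facts will be used freely.

\begin{enumerate}
\item[(a)] $s\cat p\geq_\mu p$. If $q\geq p$ and $s\geq q\upr\mu$, then $s\cat q\geq s\cat p$, and likewise for $\geq_\mu$.
\item[(b)] If $s\cat p\Vdash\varphi$ for densely many $s\geq p\upr\mu$, then $p\Vdash\varphi$. Indeed, given $q\geq p$, take such an $s$ above $q\upr\mu$. Then $s\cat q$ extends $q$ and forces $\varphi$.
\item[(c)] A support remains a support if we add to it at most $\max(|\mu|,|P_\mu|)$ sets of the form $\supp(r)\setminus\mu$. Indeed, every $\gamma>\mu$ at which supports are restricted is inaccessible and larger than the number of these sets.
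\end{enumerate}

\begin{lemma}[Closure]\label{closure}
If $\cof(\tau)<|\mu|$, then every $\leq^*_\mu$-increasing sequence $\langle p_i\mid i<\tau\rangle$ has a $\leq^*_\mu$-upper bound.
\end{lemma}

\begin{proof}
Passing to a cofinal subsequence, assume that $\tau<|\mu|$. By (c), $\bigcup_{i<\tau}\supp(p_i)$ is a support. Define $q$ on it by recursion, starting with $q\upr\mu=p_0\upr\mu$. At a coordinate $\beta\geq\mu$ we have $q\upr\beta\geq^*p_i\upr\beta$ for all $i$. So $q\upr\beta$ forces that those $p_i(\beta)$ which are defined form a $\leq^*$-increasing sequence. Let $q(\beta)$ name a $\leq^*$-upper bound of it.
\end{proof}

\begin{lemma}[Mixing]\label{mixing}
Let $p\in P_\kappa$, $\mu<\kappa$ and $D\subseteq P_\kappa$. Suppose that $s\cat p$ has a $\leq_\mu$-extension in $D$ for every $s\geq p\upr\mu$ in $P_\mu$. Then there are $q\geq^*_\mu p$ and $E\subseteq D$ with $|E|\leq|P_\mu|$ such that, for densely many $s\geq p\upr\mu$, the condition $s\cat q$ is a $\leq_\mu$-extension of a member of $E$.

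In particular, by (b), $q$ forces every statement which all members of $E$ force.
\end{lemma}

\begin{proof}
Let $E\subseteq D$ be a maximal set of $\leq_\mu$-extensions of $p$ whose restrictions to $\mu$ are pairwise incompatible. By the hypothesis, these restrictions form a maximal antichain above $p\upr\mu$. Using (c), let
$$q\upr\mu=p\upr\mu\quad\text{and}\quad\supp(q)\setminus\mu=\bigcup_{e\in E}\supp(e)\setminus\mu.$$
For $\beta$ in the latter set, let $q(\beta)$ be a name which is evaluated as $e(\beta)$ if $e\in E$, $e\upr\mu\in G_\mu$ and $\beta\in\supp(e)$. If there is no such $e$, it is evaluated as an arbitrary element of $Q_\beta$.

If $e\in E$ and $s\geq e\upr\mu$, then $s\cat q\geq_\mu e\geq_\mu p$. Such $s$ are dense above $p\upr\mu$. So (b), applied in $P_\beta$, gives $q\upr\beta\Vdash q(\beta)\geq^*p(\beta)$ for all $\beta\in\supp(p)\setminus\mu$. Thus $q\geq^*_\mu p$.
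\end{proof}

\begin{lemma}\label{prikry}
Let $\dot X$ be a name for a set of ordinals. Every $p\in P_\kappa$ has a direct extension which either forces $\dot X=\emptyset$ or, for some $x\in V$ with $|x|<\kappa$, forces $\dot X\cap x\neq\emptyset$.
\end{lemma}

Taking $\dot X$ to be $\{0\}$ or $\emptyset$ according to the truth of a given statement, we see that the lemma includes the Prikry property of $P_\kappa$.

\begin{proof}
Let $D$ be the open set of conditions which satisfy the second alternative, and let
$$D_\mu=\{r\upr\mu\mid r\in D,\ r\geq_\mu p\}\qquad(\mu<\kappa).$$
By the Prikry property of the iterands, there is $q\geq^*p$ with the same support such that, for each $\beta\in\supp(p)$, $P_\beta$ forces that $q(\beta)$ decides whether $\dot G_{\beta+1}$ meets $D_{\beta+1}$.

If $q\Vdash\dot X=\emptyset$, we are done. Otherwise $q$ has an extension in $D$. So there is a least $\mu<\kappa$ for which some $r\in D$ satisfies
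$$r\geq_\mu p\quad\text{and}\quad r\upr\mu\geq q\upr\mu.$$
It suffices to show that $\mu=0$. If not, then by minimality $\mu=\beta+1$, where $\beta=\max b(p,r)$. Let $p'$ agree with $r$ below $\beta$, with $q$ at $\beta$, and with $p$ above $\beta$. Then $p'\geq_\beta p$.

The condition $r\upr\mu\in D_\mu$ extends $p'\upr\mu$ and agrees with it below $\beta$. By the choice of $q(\beta)$, already $p'\upr\mu$ forces that $\dot G_\mu$ meets $D_\mu$. Hence for every $s\geq p'\upr\mu$ there are $e\in D$ with $e\geq_\mu p$ and $s'\geq s,e\upr\mu$. Then $s'\cat e\in D$ is a $\leq_\mu$-extension of $s\cat p=s\cat p'$.

Now Lemma~\ref{mixing} applies to $p'$ and $D$, and gives $r'\geq^*_\mu p'$ and $E\subseteq D$. The union of the sets $x$ attached to the members of $E$ witnesses that $r'\in D$. But $r'\geq_\beta p$ and $r'\upr\beta=r\upr\beta\geq q\upr\beta$, contrary to the minimality of $\mu$.
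\end{proof}

\section{No fresh sets in any of the three supports}\label{s3}

\begin{theorem}\label{main}
Let $P_\kappa$ satisfy the standing assumptions and let $G\subseteq P_\kappa$ be generic. Suppose that $G_\alpha\notin V$ for some $\alpha<\kappa$. Then $V\subseteq V[G]$ has the $\kappa$-approximation property. In particular, $V[G]$ contains no fresh subset of $\kappa$, or of any $\lambda$ with $\cof(\lambda)\geq\kappa$.
\end{theorem}

\begin{proof}
The last sentence follows because subsets of such a $\lambda$ of size less than $\kappa$ are bounded.

Suppose that some subset of an ordinal $\lambda$ is a counterexample to approximation. We argue in $V$. Call $x\subseteq\lambda$ \emph{small} if $|x|<\kappa$. Fix a name $\dot A$ and a condition $p_0$ which forces that
$$\dot G_\alpha\notin V,\qquad \dot A\subseteq\lambda,\qquad\dot A\notin V,\qquad \dot A\cap x\in V\ \text{ for all small }x\in V.$$
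Fix also an uncountable cardinal $\mu_0<\kappa$ larger than $\alpha$ and $|P_\alpha|$.

\begin{claim}\label{c1}
Let $\delta<\kappa$ be a singular cardinal and let $x\subseteq\lambda$, $|x|\leq\delta$. Then every $p\geq p_0$ has a $\leq_\delta$-extension which decides $\dot A\cap x$.
\end{claim}

\begin{proof}
Let $\xi\in x$. By the Prikry property and Lemma~\ref{mixing}, every condition has a $\leq^*_\delta$-extension $q$ such that $s\cat q$ decides ``$\xi\in\dot A$'' for densely many $s\geq q\upr\delta$. Further $\leq^*_\delta$-extensions keep this property. All limit ordinals $\leq\delta$ have cofinality less than $\delta$. So, by Lemma~\ref{closure}, we can treat the elements of $x$ in turn and get one $q\geq^*_\delta p$ which works for all of them.

Take $r\geq q$ and $a\subseteq x$ with $r\Vdash\dot A\cap x=a$. For $s\geq r\upr\delta$, the conditions $s\cat q$ and $r$ have the common extension $s\cat r$. So any decision of $s\cat q$ about an element of $x$ agrees with $a$. By (b), $(r\upr\delta)\cat q$ forces $\dot A\cap x=a$.
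\end{proof}

The next claim replaces $\delta$ by an ordinal which does not depend on $x$.

\begin{claim}\label{c2}
There are $\mu\in[\mu_0,\kappa)$ and $p\geq p_0$ such that, for every small $x$, every $q\geq_\mu p$ has a $\leq_\mu$-extension which decides $\dot A\cap x$.
\end{claim}

\begin{proof}
Call a condition \emph{$(\mu,x)$-bad} if none of its $\leq_\mu$-extensions decides $\dot A\cap x$. Suppose that the claim fails. Then, for each $\mu\in[\mu_0,\kappa)$, every condition above $p_0$ has a $\leq_\mu$-extension which is $(\mu,x)$-bad for some small $x$.

Starting with $p_0$ and $\mu_0$, we define $p_n,\mu_n,x_n$ for $n<\omega$. Apply Lemma~\ref{mixing} to $p_n$, $\mu_n$ and the set of conditions which are $(\mu_n,x)$-bad for some small $x$. This gives $p_{n+1}\geq^*_{\mu_n}p_n$ and a set $E$. Since $|E|<\kappa$, taking a union gives one small $x_n$ such that all members of $E$ are $(\mu_n,x_n)$-bad. Then $p_{n+1}$ is $(\mu_n,x_n)$-bad too. Indeed, if $r\geq_{\mu_n}p_{n+1}$, then for some $s\geq r\upr\mu_n$ and $e\in E$ we have
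$$s\cat r\geq_{\mu_n}s\cat p_{n+1}\geq_{\mu_n}e,$$
so $r$ cannot decide $\dot A\cap x_n$. Let $\mu_{n+1}<\kappa$ be a cardinal larger than $\mu_n$ and $|x_n|$.

Set $\delta=\sup_n\mu_n$ and $x=\bigcup_nx_n$. By Lemma~\ref{closure}, the $p_n$ have a $\leq^*_{\mu_0}$-upper bound $p_\omega$. By Claim~\ref{c1}, some $r\geq_\delta p_\omega$ decides $\dot A\cap x$. The finite set $b(p_\omega,r)\subseteq\delta$ is contained in some $\mu_n$. Then $r\geq_{\mu_n}p_{n+1}$ and $r$ decides $\dot A\cap x_n$, a contradiction.
\end{proof}

Fix such $\mu$ and $p$. For $q\geq_\mu p$ and small $x$, let
$$T(q,x)=\{a\subseteq x\mid\text{some }r\geq_\mu q\text{ forces }\dot A\cap x=a\}.$$
By Claim~\ref{c2}, these sets are non-empty, and for small $y\supseteq x$ the map $a\mapsto a\cap x$ takes $T(q,y)$ onto $T(q,x)$.

\begin{claim}\label{c3}
For every $q\geq_\mu p$ and every cardinal $\theta<\kappa$ there is a small $x$ with $|T(q,x)|\geq\theta$.
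\end{claim}

\begin{proof}
First let $\theta=2$. If all the sets $T(q,x)$ are singletons, then their elements cohere. So there is $A^*\subseteq\lambda$ in $V$ with $T(q,x)=\{A^*\cap x\}$ for all small $x$. Since $q\Vdash\dot A\neq A^*$, Lemma~\ref{prikry}, applied to $\dot A\mathbin{\triangle}A^*$, gives $r\geq^*q$ and a small $x$ such that $r\Vdash\dot A\cap x\neq A^*\cap x$. This is impossible, as $\emptyset\neq T(r,x)\subseteq T(q,x)$.

Now let $x$ be small. For each $a\in T(q,x)$, apply the case $\theta=2$ to a condition which witnesses $a\in T(q,x)$. There are at most $2^{|x|}<\kappa$ such $a$. Taking a union, we get a small $x'\supseteq x$ such that each $a\in T(q,x)$ is the trace on $x$ of at least two members of $T(q,x')$.

Define a continuous chain of small sets $\langle x_i\mid i\leq\theta\rangle$ by $x_0=\emptyset$ and $x_{i+1}=x_i'$. Fix $a\in T(q,x_\theta)$. For each $i<\theta$, some $a_i\in T(q,x_\theta)$ agrees with $a$ on $x_i$ but not on $x_{i+1}$. These $a_i$ are pairwise distinct.
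\end{proof}

We can now code one bit of $G_\alpha$ into $A$ without changing the condition below $\mu$.

\begin{claim}\label{c4}
Let $q\geq^*_\mu p$ and $u\in P_\alpha$. There are $q'\geq^*_\mu q$, a small $x$ and $B\subseteq\mathcal P(x)$ such that
$$q'\Vdash\ \bigl(u\in\dot G_\alpha\ \longleftrightarrow\ \dot A\cap x\in B\bigr).$$
\end{claim}

\begin{proof}
Apply Claim~\ref{c3} to each $s\cat q$ and take a union. This gives a small $x$ such that $|T(s\cat q,x)|>|P_\mu|$ for all $s\geq q\upr\mu$ in $P_\mu$. Form $B$ by choosing one element from each $T(s\cat q,x)$. As $|B|\leq|P_\mu|$, each $T(s\cat q,x)$ has both an element in $B$ and an element outside $B$.

Given $s\geq q\upr\mu$, extend it to $s'\in P_\mu$ which decides ``$u\in\dot G_\alpha$''. Then take a $\leq_\mu$-extension of $s'\cat q$ which forces $\dot A\cap x\in B$ if the decision is positive, and $\dot A\cap x\notin B$ if it is negative. This is a $\leq_\mu$-extension of $s\cat q$ which forces the required equivalence. Lemma~\ref{mixing} now gives $q'$.
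\end{proof}

Apply Claim~\ref{c4} to all $u\in P_\alpha$ in turn. Since $|P_\alpha|<|\mu|$, Lemma~\ref{closure} provides upper bounds at limit stages and at the end. We obtain $q\geq^*_\mu p$ and a sequence $\langle x_u,B_u\mid u\in P_\alpha\rangle\in V$ such that
$$q\Vdash\ \dot G_\alpha=\{u\in P_\alpha\mid\dot A\cap x_u\in B_u\}.$$
The set $x=\bigcup_ux_u$ is small, so $q$ forces $\dot A\cap x\in V$. Hence $q$ forces $\dot G_\alpha\in V$, which contradicts $q\geq p_0$.
\end{proof}

\section{On iterations whose initial segments are trivial}\label{s4}

It remains to consider generics with $G_\alpha\in V$ for all $\alpha<\kappa$. An \emph{atom} is a condition any two extensions of which are compatible. An atom decides every statement, and a generic filter lies in $V$ iff it contains an atom.

\begin{remark}
For the Easton and non-stationary supports, non-triviality cannot be dropped, even under the closure assumptions of \cite{GK}. Let $\kappa$ be the least inaccessible. Let each $Q_\beta$ consist of a weakest condition and two incompatible conditions above it, with ${\leq^*}={\leq}$. Supports are unrestricted below $\kappa$. So for $\alpha<\kappa$, by recursion on the coordinates, each condition of $P_\alpha$ extends to an atom which specifies all the choices below $\alpha$. Thus the generic sequence of choices has all its proper initial segments in $V$. The sequence itself is not in $V$, since every support omits some coordinate.
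\end{remark}

In the other situations listed in the introduction, the conclusion of Theorem~\ref{main} holds for every generic, by the following observation.

\begin{proposition}
Suppose that the support is full, or that it is Easton and $\kappa$ is Mahlo. If $G_\alpha\in V$ for all $\alpha<\kappa$, then $G\in V$.
\end{proposition}

\begin{proof}
Let $p$ force that $\dot G_\alpha\in V$ for all $\alpha<\kappa$. Then each $p\upr\alpha$ extends to an atom of $P_\alpha$. By density, it suffices to find an atom of $P_\kappa$ above $p$.

\emph{Easton support.} For stationarily many $\alpha<\kappa$, $p\in P_\alpha$ and all supports in $P_\alpha$ are bounded in $\alpha$. For each such $\alpha$ choose an atom $a_\alpha\geq p$ of $P_\alpha$. By Fodor's lemma, and since $|P_\beta|<\kappa$ for $\beta<\kappa$, one condition $a$ equals $a_\alpha$ for unboundedly many $\alpha$. Any two extensions of $a$ in $P_\kappa$ lie in one of these $P_\alpha$, so they are compatible.

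\emph{Full support.} Call an element of $Q_\beta$ \emph{settled} if it is an atom and any two of its direct extensions have a common direct extension. Extending $p$ directly, we may assume it is forced that $p(\beta)$ is settled whenever it has a settled direct extension.

For each limit $\alpha<\kappa$ choose an atom $a_\alpha\geq p\upr\alpha$ of $P_\alpha$. For $\beta<\alpha$, the condition $a_\alpha\upr\beta$ is an atom and forces $a_\alpha(\beta)$ to be an atom. For all but finitely many $\beta$ it forces $a_\alpha(\beta)$ to be settled. Otherwise, counterexamples at infinitely many coordinates would give two direct extensions of $a_\alpha$ with no common extension. Since $b(p\upr\alpha,a_\alpha)$ is finite, it follows that $a_\alpha\upr\beta$ forces $p(\beta)$ to be settled, with finitely many exceptions $\beta<\alpha$.

By Fodor's lemma there are $\mu<\kappa$ and an atom $a\in P_\mu$ such that, for unboundedly many $\alpha$, the exceptions lie below $\mu$ and $a_\alpha\upr\mu=a$. Let $q=a\cat p$. We show by induction on $\gamma\in[\mu,\kappa]$ that $q\upr\gamma$ is an atom. For $\mu\leq\beta<\gamma$, the atom $q\upr\beta$ forces $q(\beta)=p(\beta)$ to be settled, because it has an extension $a_\alpha\upr\beta$ which does. Given two extensions of $q\upr\gamma$, take a common extension of their restrictions to $\mu$ and continue it by recursion. At coordinates where both extend $q(\beta)$ directly, use a common direct extension. At the finitely many others, use any common extension. The result extends both conditions.
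\end{proof}

\begin{thebibliography}{99}

\bibitem{BU} Omer Ben-Neria and Spencer Unger, Homogeneous changes in cofinalities with applications to HOD, \emph{Journal of Mathematical Logic} 17 (2017), no.~2.

\bibitem{hb} Moti Gitik, Prikry-type forcings, in \emph{Handbook of Set Theory}, Springer, 2010, 1351--1447.

\bibitem{RestElm} Moti Gitik and Eyal Kaplan, On restrictions of ultrafilters from generic extensions to ground models, \emph{The Journal of Symbolic Logic}, published online in 2021.

\bibitem{GK} Moti Gitik and Eyal Kaplan, On fresh sets in iterations of Prikry type forcing notions, arXiv:2403.01617, 2024.

\bibitem{gap} Joel David Hamkins, Gap forcing, \emph{Israel Journal of Mathematics} 125 (2001), 237--252.

\bibitem{approx} Joel David Hamkins, Extensions with the approximation and cover properties have no new large cardinals, \emph{Fundamenta Mathematicae} 180 (2003), 257--277.

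\bibitem{JKP} Hannes Jakob, Eyal Kaplan and Alejandro Poveda, HOD-supercompactness and the optimality of Woodin's HOD dichotomy, arXiv:2611.37205, 2026.

\bibitem{Mitchell} William J. Mitchell, On the Hamkins approximation property, \emph{Annals of Pure and Applied Logic} 144 (2006), 126--129.

\bibitem{Usuba} Toshimichi Usuba, The approximation property and the chain condition, \emph{RIMS K\^oky\^uroku} 1895 (2014).

\end{thebibliography}
\end{document}
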